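\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pH}{{}^{p}\mathcal{H}}
\newcommand{\pD}{{}^{p}D}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\pr}{pr}

\title[Cohomology of algebraic Markov chains]{Cohomology of algebraic Markov chains via\\ transfer operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

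\begin{document}

\begin{abstract}
In this paper, we compute the entropic Poincar\'e polynomial of Bertelson and Gromov for the algebraic Markov chain defined by a smooth correspondence $Z\subseteq\PP^m\times\PP^m$ in general position. We prove that, after one very general projective transformation, the varieties of orbits of all lengths are smooth, and that their Poincar\'e polynomials are given by the powers of a single matrix of size $2m+1$. For hypersurfaces of arbitrary bidegree we obtain a closed formula for all the Betti numbers and for their exponential growth.
\end{abstract}

\maketitle

\section{Introduction}

Let $\PP=\PP^m$ be the complex projective space, $m\geq1$, and let $Z\subseteq\PP\times\PP$ be a closed subvariety, regarded as a multivalued self-map of $\PP$. Its bi-infinite orbits form a compact shift-invariant set $Y\subseteq\PP^{\ZZ}$, the \emph{algebraic Markov chain} of $Z$. Its orbits with $n$ steps form the projective variety
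$$
Y_n=\left\{(x_0,\ldots,x_n)\in\PP\times\cdots\times\PP\;\middle|\;(x_{i-1},x_i)\in Z\text{ for }1\leq i\leq n\right\}.
$$
These chains are the basic examples of the symbolic algebraic varieties of Gromov \cite{Gr1,Gr2}.

For a Markov chain on a finite alphabet, the number of orbits is computed by the powers of the transition matrix, and the entropy is the logarithm of an eigenvalue. For an algebraic chain, the number of orbits is replaced by the Poincar\'e polynomial $P(Y_n,t)=\sum_k b_k(Y_n)t^k$, and the entropy by
$$
\mathfrak p_Z(t)=\lim_{n\to\infty}\frac1n\log P(Y_n,t),\qquad t>0.
$$
This is the \emph{entropic Poincar\'e polynomial}. Bertelson and Gromov \cite{BG} introduced it for actions whose cohomology is supermultiplicative, which they call product-like (see Remark \ref{rmk:BG}). The limit comes from a superadditivity argument, which does not give its value.

At the end of \cite{BG}, symbolic algebraic varieties are proposed as product-like actions that are not products. The argument requires non-singular varieties of finite orbits. It is also observed there that the Chern numbers, and so the Euler characteristics, of these varieties can be calculated once they are desingularized. This leaves two problems open. The first is whether all the $Y_n$ are smooth for a general $Z$. The theorems of Bertini and Kleiman do not apply directly, because the same equations are used at every step. The second is to compute the Betti numbers of $Y_n$ and the function $\mathfrak p_Z$. Euler characteristics are not enough for this in any evident way. Even if $Z$ is an ample hypersurface, the divisors that cut out $Y_n$ are not ample, and the Lefschetz hyperplane theorem fails for them (see Example \ref{ex:22}).

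We know of no later solution of either problem. The paper \cite{LS} studies the entropy of \cite{BG} on full products. For a fixed $n$ and general equations, chosen independently at each step, the algorithm of Danilov and Khovanskii \cite{DK} computes the Betti numbers of a complete intersection chain, but it gives no formula as $n$ varies. Quantitative sheaf theory \cite{SFFK} controls the cohomology of the tensor product of a sheaf with a general translate of another one, and it leads to upper bounds.

The aim of this paper is to solve both problems, for smooth correspondences of any dimension and degree. We say that a smooth $Z$ is \emph{regular} if, for every $n$, the $n$ conditions that define $Y_n$ are transverse. In Section \ref{sec:chains} we show that regularity can always be achieved by one projective transformation (Theorem \ref{thm:regular}).

\begin{theorem*}
Let $Z\subseteq\PP\times\PP$ be smooth. For $g\in\GL_{m+1}(\CC)$ outside a countable union of proper closed subvarieties, the translate $(g\times1)Z$ is regular. In particular, a very general hypersurface of any bidegree $(a,b)$, $a,b\geq1$, is regular.
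\end{theorem*}

Section \ref{sec:transfer} is devoted to the analogue of the transition matrix. The correspondence acts, by pull-back and push-forward, on a Grothendieck group of sheaves on $\PP$. The method of computing iterated fibre products by such an operator, after reducing it to a finitely generated module, is used for representation varieties in \cite{GP}, following \cite{GPLM}. There the module is spanned by finitely many explicit classes. Here new simple sheaves may appear at every step, so we pass to numerical invariants instead. We keep only the Chern class and the Betti numbers of each perverse cohomology sheaf, and we prove that these data evolve linearly. With Section \ref{sec:entropy}, this gives our main result (Theorems \ref{thm:chain} and \ref{thm:entropy}).

\begin{theorem*}
Let $Z\subseteq\PP\times\PP$ be regular, of pure dimension $m+e$. There are a square matrix $T_Z$ of size $2m+1$ over $\ZZ[t^{\pm1}]$, a column vector $w_0$ and a row vector $\ev$ such that
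$$
P(Y_n,t)=t^{m+ne}\,\ev\left(T_Z^{\,n}\,w_0\right)\qquad\text{for all }n\geq0.
$$
In particular, $\sum_nP(Y_n,t)z^n$ is a rational function of $t$ and $z$. If $Z$ is irreducible, $e\geq1$ and both projections $Z\to\PP$ are onto, then $\mathfrak p_Z(t)=e\log t+\log\lambda(t)$, where $\lambda(t)$ is an eigenvalue of $T_Z(t)$.
\end{theorem*}

The matrix is given by an explicit formula, \eqref{eq:T}, in terms of the Chern class of $Z$ and the decomposition theorem for its two projections. The rationality statement extends to chains of general hypersurfaces over any smooth projective alphabet (Corollary \ref{cor:alphabet}).

As an application, in Section \ref{sec:hyp} we carry out the computation for hypersurfaces. Write $[j]=t^{1-j}+t^{3-j}+\cdots+t^{j-1}$ for $j\geq1$ and $[j]=0$ for $j\leq0$. The result is the following (Theorem \ref{thm:hyp}).

\begin{theorem*}
Let $m\geq2$ and let $Z$ be a regular hypersurface of bidegree $(a,b)$, $a,b\geq1$. Then
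$$
\sum_{n\geq0}t^{-\dim Y_n}P(Y_n,t)\,z^n=\frac{[m+1]+(1+[m]z)\,C(z)}{1-[m]z-[m-1]z^2\,C(z)},
$$
where $C(z)$ is the rational function \eqref{eq:C}. It depends only on $m,a,b$ and has non-negative Taylor coefficients. The function $\mathfrak p_Z$ is real analytic, and $\mathfrak p_Z(t)=(m-1)\log t-\log z(t)$, where $z(t)$ is the smallest positive zero of the denominator.
\end{theorem*}

Our results concern chains indexed by $\ZZ$ and in general position. We make no claim about the ordinary cohomology of singular chains, or about the analogous subshifts over $\ZZ^d$, $d\geq2$. In the latter case the boundary of a region is unbounded, and a different reduction would be needed.

\section{Chains of correspondences}\label{sec:chains}

All varieties are complex and, unless otherwise stated, cohomology has rational coefficients. We set $G=\GL_{m+1}(\CC)$. A property holds for \emph{general} $g$ if it holds on a dense Zariski open subset of $G$.

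We will use Kleiman's theorem \cite{Kl} in the following form. Let $X$ be homogeneous under a connected algebraic group, and let $f:V\to X$ and $f':V'\to X$ be morphisms. For a general element $g$ of the group, the images of $f$ and $gf'$ are disjoint if $\dim V+\dim V'<\dim X$, and the two maps are transverse if $V$ and $V'$ are smooth.

\subsection{Spans and transverse chains}

It is convenient not to require that $Z$ be embedded.

\begin{defn}
A \emph{span} is a smooth projective variety $Z$ of pure dimension with two morphisms $p,q:Z\to\PP$. Let $Z_0$ be a smooth projective variety of pure dimension with a morphism $q:Z_0\to\PP$, let $Z_1,\ldots,Z_n$ be spans and let $g_1,\ldots,g_n\in G$. The associated \emph{chain} is
$$
X_n=\left\{(z_0,\ldots,z_n)\in Z_0\times\cdots\times Z_n\;\middle|\;q(z_{i-1})=g_i\,p(z_i)\text{ for }1\leq i\leq n\right\}.
$$
It is the preimage of a product of diagonals under a map to $(\PP\times\PP)^n$. The chain is \emph{transverse} if this map is transverse to that product.
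\end{defn}

A transverse chain is smooth of pure dimension $\sum_i\dim Z_i-nm$, or empty. In both cases we denote this number by $\dim X_n$. If $Z_0=\PP$ with the identity map, $Z_i=Z\subseteq\PP\times\PP$ and $g_i=g$ for $i\geq1$, then $X_n$ is the variety $Y_n$ of the translate $(g\times1)Z$.

\begin{rmk}\label{rmk:ehresmann}
By properness, the tuples $(g_1,\ldots,g_n)$ that give a transverse chain form a Zariski open, hence connected, subset of $G^n$. The chains form a smooth proper family over it. By Ehresmann's theorem, all transverse chains with the same $Z_0,\ldots,Z_n$ have the same Betti numbers.
\end{rmk}

\subsection{Regularity of a very general translate}

Let $\FF$ be the projectivized cotangent bundle of $\PP$, that is, the variety of pairs $(x,\xi)\in\PP\times\PP^\vee$ with $\sum_jx_j\xi_j=0$. It is homogeneous under $G$ and has dimension $2m-1$. For $g\in G$, let $\Gamma_g=\{(g\alpha,\alpha)\mid\alpha\in\FF\}$. The next lemma is the usual degeneration of the diagonal of a flag variety.

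\begin{lem}\label{lem:limit}
Let $\delta(s)=\mathrm{diag}(1,s,\ldots,s^m)$. There are finitely many pairs $A_w,A'_w$ of non-empty closed subsets of $\FF$, with $\dim A_w+\dim A'_w\leq2m-1$, such that every limit of points of $\Gamma_{\delta(s)}$ as $s\to0$ lies in $\Gamma_\infty=\bigcup_wA_w\times A'_w$.
\begin{proof}
A point $((x,\xi),(x',\xi'))$ of $\Gamma_{\delta(s)}$ satisfies $x_kx'_l=s^{k-l}x_lx'_k$ and $\xi_l\xi'_k=s^{k-l}\xi_k\xi'_l$. Hence a limit point satisfies $x_kx'_l=\xi_l\xi'_k=0$ for $k>l$. Let $i$ be the last index with $x_i\neq0$ and let $j$ be the first index with $\xi_j\neq0$. Then $x,\xi,x',\xi'$ are supported on the intervals $[0,i]$, $[j,m]$, $[i,m]$, $[0,j]$, respectively.

Thus $(x,\xi)$ lies in a product of linear spaces of dimension $i+m-j$, and $(x',\xi')$ lies in one of dimension $m-i+j$. Let $A_{ij}$ and $A'_{ij}$ be the intersections of these products with $\FF$. The incidence equation is non-trivial on the first product if $j\leq i$, and on the second if $i\leq j$. So the two dimensions add up to at most $2m-1$.
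\end{proof}
\end{lem}

The proof below imitates the count of indices along a broken trajectory in Morse theory.

\begin{thm}\label{thm:regular}
Let $Z$ be a span. For $g$ outside a countable union of proper closed subvarieties of $G$, the chain with $Z_0=\PP$, $Z_i=Z$ and $g_i=g$ is transverse for every $n$.
\begin{proof}
Let $L$ be the set of triples $(z,\xi,\eta)$, with $z\in Z$, $\xi\in T^*_{p(z)}\PP$ and $\eta\in T^*_{q(z)}\PP$, such that $p^*\xi=q^*\eta$ in $T_z^*Z$. The difference of the two tautological $1$-forms of $T^*\PP\times T^*\PP$ pulls back to zero on every smooth subvariety of $L$. By generic smoothness, the image of $L$ in $T^*\PP\times T^*\PP$ is isotropic for the difference of the symplectic forms, so it has dimension at most $2m$. For the same reason, the image of $L\cap\{\xi=0\}$ in the second factor and the image of $L\cap\{\eta=0\}$ in the first factor have dimension at most $m$.

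The three images are invariant under scaling. In the first one, discard the points with $\xi=0$ or $\eta=0$. In the other two, discard the zero section. Projectivizing and taking closures, we get closed sets
$$
\Phi\subseteq\FF\times\FF,\quad\Lambda_q,\Lambda_p\subseteq\FF,\qquad\dim\Phi\leq2m-1,\quad\dim\Lambda_q,\dim\Lambda_p\leq m-1.
$$
For $k\geq0$, call a subset $\Gamma\subseteq\FF\times\FF$ \emph{$k$-bad} if it contains points $(\alpha_j,\alpha'_j)$, $0\leq j\leq k$, with
\begin{equation}\label{eq:bad}
\alpha_0\in\Lambda_q,\qquad(\alpha'_{j-1},\alpha_j)\in\Phi\ \text{ for }1\leq j\leq k,\qquad\alpha'_k\in\Lambda_p.
\end{equation}

Suppose that the chain is not transverse at $(z_0,\ldots,z_n)$. Then there are covectors $\xi_i\in T^*_{q(z_i)}\PP$, not all zero, with $\xi_0=\xi_n=0$ and $p^*g^*\xi_{i-1}=q^*\xi_i$ at $z_i$ for $1\leq i\leq n$. Take a maximal run $\xi_r,\ldots,\xi_{r+k}$ of non-zero covectors. Let $\alpha_j$ and $\alpha'_j$ be the classes in $\FF$ of $\xi_{r+j}$ and $g^*\xi_{r+j}$. They show that $\Gamma_g$ is $k$-bad. The set $B_k$ of those $g$ for which $\Gamma_g$ is $k$-bad is Zariski closed, since $\FF$ is complete. It remains to prove that $B_k\neq G$.

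Assume that $B_k=G$. For any $u,v\in G$ and $s\neq0$, the set $(u,v)\Gamma_{\delta(s)}=\Gamma_{u\delta(s)v^{-1}}$ is $k$-bad. By compactness and Lemma \ref{lem:limit}, $(u,v)\Gamma_\infty$ is also $k$-bad. So there are indices $w_j$ and points $(\alpha_j,\alpha'_j)\in uA_{w_j}\times vA'_{w_j}$ that satisfy \eqref{eq:bad}. Take $(u,v)$ general, so that Kleiman's theorem applies on $\FF$ and on $\FF\times\FF$ to all the finitely many sets $A_w$, $A'_w$ and $A'_w\times A_{w'}$. Then \eqref{eq:bad} forces
$$
\dim A_{w_0}\geq m,\qquad\dim A'_{w_{j-1}}+\dim A_{w_j}\geq2m-1,\qquad\dim A'_{w_k}\geq m.
$$
By Lemma \ref{lem:limit}, the middle inequality gives $\dim A_{w_j}\geq\dim A_{w_{j-1}}$. Hence $\dim A_{w_k}+\dim A'_{w_k}\geq2m$, which contradicts the same lemma.
\end{proof}
\end{thm}

\begin{cor}
A very general hypersurface of bidegree $(a,b)$ in $\PP\times\PP$, with $a,b\geq1$, is regular.
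\begin{proof}
For each $n$, the transversality of $Y_n$ is a Zariski open condition on a smooth hypersurface. It is non-empty by Theorem \ref{thm:regular}.
\end{proof}
\end{cor}

\section{The transfer operator}\label{sec:transfer}

\subsection{Pure complexes}

We call a perverse sheaf \emph{pure} if it is a finite direct sum of intersection complexes of local systems that underlie polarizable variations of rational Hodge structure, with quasi-unipotent local monodromy, on smooth locally closed subvarieties. A complex is \emph{pure} if it is a finite direct sum of shifts of pure perverse sheaves. The weights will play no role. We need four known facts.

\begin{itemize}
\item[(P1)] If $f$ is a projective morphism and $F$ is a pure perverse sheaf, then $Rf_*F$ is pure. A relatively ample class $\eta$ induces isomorphisms $\eta^k:\pH^{-k}(Rf_*F)\to\pH^k(Rf_*F)$ for $k\geq0$. These are the decomposition and hard Lefschetz theorems of Saito \cite{Sa1,Sa2}.

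\item[(P2)] External products of pure perverse sheaves are pure perverse. Let $F$ be pure perverse on a smooth variety, and let $S$ be a smooth closed subvariety of codimension $c$, transverse to a Whitney stratification adapted to $F$. Then $F|_S[-c]$ is pure perverse. Indeed, intersection complexes are compatible with products and with transverse restriction \cite{GM}.

\item[(P3)] If $f$ is an affine morphism, then $Rf_!$ preserves $\pD^{\geq0}$ \cite[\S4.1]{BBD}. By Mayer--Vietoris, if the source of $f$ is covered by $r+1$ open sets that are affine over the target, then $Rf_!$ sends $\pD^{\geq0}$ to $\pD^{\geq-r}$.

\item[(P4)] Put $\one=\QQ_\PP[m]$. If $F$ is pure perverse on $\PP$ and $r=\dim H^{-m}(\PP,F)$, then $F\cong\one^{\oplus r}\oplus F'$ with $F'$ pure perverse. Indeed, $H^{-m}(\PP,F)$ is the space of invariants of the generic local system of $F$. This is a subvariation by the theorem of the fixed part \cite{Schmid}, and a polarization splits it off.
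\end{itemize}

Let $R=\ZZ[t^{\pm1}]$. For a projective variety $B$, let $K(B)$ be the Grothendieck group of pure perverse sheaves on $B$ with respect to direct sums. To a pure complex $F$ on $B$ we attach
$$
\cl(F)=\sum_k\pH^k(F)\,t^k\in K(B)\otimes R,\qquad\pi(F)=\sum_k\dim H^k(B,F)\,t^k\in R.
$$
If $F$ is pure perverse, then $\pi(F)$ is \emph{palindromic}, that is, invariant under $t\mapsto t^{-1}$, by (P1). If moreover $B=\PP$, its exponents lie between $-m$ and $m$.

Let $f=\sum_kf_kt^k$ be a Laurent polynomial with coefficients in an abelian group. Its \emph{negative part} is $\sum_{k<0}f_kt^k$, and we set
$$
\langle f\rangle=\sum_{k\geq1}f_{-k}\left(t^k+t^{-k}-2(-1)^k\right).
$$
If $f'$ is palindromic and has the same negative part as $f$, then
\begin{equation}\label{eq:pal}
f'=f'(-1)+\langle f\rangle.
\end{equation}

\subsection{Convolution with a general translate}

Let $B$ be either a point or $\PP$. For complexes $F$ on $\PP$ and $K$ on $\PP\times B$, and $g\in G$, we define
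$$
F*_gK=R\pr_{B*}\left(\pr_1^*g^*F\otimes K\right)[-m].
$$
We put $\kappa=t^m(1-t^2)$. The proof of the next lemma uses Deligne's device for the connectedness theorem, which turns the diagonal of $\PP\times\PP$ into a linear subspace of $\PP^{2m+1}$ (see \cite{FL}).

\begin{lem}\label{lem:lef}
Let $F$ and $K$ be pure perverse sheaves and let $E=R\pr_{B*}K$. For general $g$, the complex $F*_gK$ is pure. Its class is palindromic and has the same negative part as $\kappa\,\pi(F)\cl(E)$.
\begin{proof}
The complex $\pr_1^*g^*F\otimes K$ is the restriction of $F\boxtimes K$ to the subvariety $\{(gx,x)\}\times B$ of $\PP\times\PP\times B$. For general $g$, this subvariety is transverse to a product stratification adapted to $F\boxtimes K$, by Kleiman's theorem. By (P2) and (P1), $F*_gK$ is pure and its class is palindromic.

Write $\PP=\PP(V)$, and let $J\subseteq\PP(V\oplus V)$ be the set of points $[v:v']$ with $v\neq0$ and $v'\neq0$. The map $\rho:J\to\PP\times\PP$ is a $\CC^*$-bundle with Euler class $\pm(h_2-h_1)$, where $h_1,h_2$ are the hyperplane classes. Let
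$$
M=(\rho\times1_B)^*(F\boxtimes K),\qquad Q=R\pr_{B*}M.
$$
Since $M[1]$ is perverse, the derived direct image $\overline M$ of $M$ on $\PP(V\oplus V)\times B$ lies in $\pD^{\geq1}$.

The linear subspace $\Lambda=\{[gv:v]\}$ has codimension $m+1$, is contained in $J$ and maps isomorphically onto $\{(gx,x)\}$. Restriction to $\Lambda\times B$ gives a morphism $Q\to(F*_gK)[m]$. Its fibre is the direct image with compact supports of the restriction of $\overline M$ to $(\PP(V\oplus V)-\Lambda)\times B$. The complement of $\Lambda$ is a union of $m+1$ affine spaces, so this fibre lies in $\pD^{\geq1-m}$ by (P3). Therefore
\begin{equation}\label{eq:weak}
\pH^k(F*_gK)\cong\pH^{k-m}(Q)\qquad\text{for }k<0.
\end{equation}

Now let $S=R\pr_{B*}(F\boxtimes K)=H^*(\PP,F)\otimes E$, so that $\cl(S)=\pi(F)\cl(E)$. With $\eta=h_2-h_1$, the Gysin sequence of $\rho$ reads
$$
\pH^{j-2}(S)\xrightarrow{\ \eta\ }\pH^j(S)\longrightarrow\pH^j(Q)\longrightarrow\pH^{j-1}(S)\xrightarrow{\ \eta\ }\pH^{j+1}(S).
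$$
The class $h_1$ acts on the factor $H^*(\PP,F)$ and $h_2$ acts on $E$. Multiplication by $(-1)^{\lfloor i/2\rfloor}$ on $H^i(\PP,F)$ conjugates $\eta$ to the relatively ample class $h_1+h_2$. Hence $\eta$ satisfies the hard Lefschetz theorem, and so it is split injective on $\pH^i(S)$ for $i<0$. It follows that
$$
\pH^j(S)\cong\pH^{j-2}(S)\oplus\pH^j(Q)\qquad\text{for }j\leq0.
$$
By \eqref{eq:weak}, for $k<0$ the class of $\pH^k(F*_gK)$ is $\pH^{k-m}(S)-\pH^{k-m-2}(S)$. This is the coefficient of $t^k$ in $\kappa\cl(S)$.
\end{proof}
\end{lem}

By \eqref{eq:pal}, only the value at $t=-1$ is missing. We control it by Chern classes. Recall MacPherson's theorem \cite{Mac}. There is an additive map $c_*$, from constructible functions to integral homology, that commutes with proper push-forward and sends the function $1$ on a smooth projective variety to its total Chern class. On smooth projective varieties we identify homology and cohomology.

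For a complex $F$, let $\gamma(F)$ be the image under $c_*$ of the function $x\mapsto\chi(F_x)$. Then $\gamma$ commutes with proper push-forward, $\gamma(F[1])=-\gamma(F)$, and $\int\gamma(F)$ is the Euler characteristic of the cohomology of $F$. Let $h$ be the hyperplane class of $\PP$. The next lemma is a case of the intersection formula of \cite{Schu}. We include the short proof.

\begin{lem}\label{lem:chern}
For general $g$ we have
$$
\gamma(F*_gK)=(-1)^m\pr_{B*}\left(\pr_1^*\left(\frac{\gamma(F)}{(1+h)^{m+1}}\right)\gamma(K)\right).
$$
\begin{proof}
The sign comes from the shift, and both sides are bilinear in the constructible functions of $F$ and $K$. By resolution of singularities and induction on the dimension of the support, every constructible function on a projective variety is an integral combination of push-forwards of the function $1$ from smooth projective varieties. So it is enough to treat the functions defined by two such maps $W\to\PP$ and $W'\to\PP\times B$.

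For general $g$, the preimage $W''\subseteq W\times W'$ of $\{(gx,x)\}$ is transverse. Its fundamental class is the pull-back of the class of the diagonal of $\PP\times\PP$, and its normal bundle is the pull-back of $T\PP$. Thus $c(TW'')=c(TW)c(TW')(1+h)^{-m-1}$. Pushing this forward to $B$ gives the formula.
\end{proof}
\end{lem}

\subsection{Reduction to finite rank}

Consider the free abelian group of rank $2m+1$
$$
N=H^*(\PP,\ZZ)\oplus\ZZ^m.
$$
For $f\in R$, let $\beta(f)=(f_{-1},\ldots,f_{-m})\in\ZZ^m$.

\begin{defn}
The \emph{numerical type} of a pure perverse sheaf $F$ on $\PP$ is
$$
\nu(F)=\big(\gamma(F),\,\beta(\pi(F))\big)\in N.
$$
The numerical type of a pure complex is $\nu(F)=\sum_k\nu(\pH^kF)\,t^k\in N\otimes R$.
\end{defn}

For $u=(\gamma,\beta_1,\ldots,\beta_m)$ and $u'=(\gamma',\beta'_1,\ldots,\beta'_m)$ in $N$, we define two elements of $R$,
\begin{align*}
\ev(u)&=\int_\PP\gamma+\sum_{k=1}^m\beta_k\left(t^k+t^{-k}-2(-1)^k\right),\\
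\{u,u'\}&=(-1)^m\int_\PP\frac{\gamma\,\gamma'}{(1+h)^{m+1}}+\big\langle\kappa\ev(u)\ev(u')\big\rangle.
\end{align*}
We extend them to an $R$-linear form and an $R$-bilinear form on $N\otimes R$. For pure complexes $F,F'$ on $\PP$ and general $g$, we have
\begin{equation}\label{eq:pair}
\pi(F)=\ev(\nu(F)),\qquad\pi\big(g^*F\otimes F'[-m]\big)=\{\nu(F),\nu(F')\}.
\end{equation}
Indeed, by linearity we may assume that $F$ and $F'$ are perverse. The first identity is then \eqref{eq:pal}. The second follows from \eqref{eq:pal} and Lemmas \ref{lem:lef} and \ref{lem:chern}, with $B$ a point.

Now let $K$ be a pure perverse sheaf on $\PP\times\PP$, and put $E^-=R\pr_{1*}K$ and $E^+=R\pr_{2*}K$. For $u\in N$ with first component $\gamma$, we set
\begin{align}
D(u)&=(-1)^m\pr_{2*}\left(\pr_1^*\big(\gamma\,(1+h)^{-m-1}\big)\,\gamma(K)\right)\in H^*(\PP,\ZZ),\notag\\
\Sigma(u)&=\big\langle\kappa\ev(u)\,\nu(E^+)\big\rangle\in N\otimes R,\notag\\
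T_K(u)&=\Sigma(u)+\Big(D(u),\ \beta\big(\{u,\nu(E^-)\}-\ev(\Sigma(u))\big)\Big).\label{eq:T}
\end{align}
The last summand lies in $N$, and every term is additive in $u$. So $T_K$ extends to an $R$-linear endomorphism of $N\otimes R\cong R^{2m+1}$. For a pure complex $K$, we put $T_K=\sum_kt^k\,T_{\pH^kK}$.

\begin{prop}\label{prop:transfer}
Let $F$ and $K$ be pure complexes on $\PP$ and on $\PP\times\PP$. For general $g$, the complex $F*_gK$ is pure and
$$
\nu(F*_gK)=T_K\,\nu(F).
$$
\begin{proof}
We may assume that $F$ and $K$ are perverse. Let $u=\nu(F)$. By Lemma \ref{lem:lef} and \eqref{eq:pal},
$$
\nu(F*_gK)=\Sigma(u)+u',
$$
where $u'\in N$ is the value of $\nu(F*_gK)$ at $t=-1$. The first component of $u'$ is $\sum_k(-1)^k\gamma(\pH^k(F*_gK))=\gamma(F*_gK)$. This equals $D(u)$ by Lemma \ref{lem:chern}.

To find the second component, we compute the total cohomology through the other projection. By the projection formula, $H^*(\PP,F*_gK)=H^*(\PP,g^*F\otimes E^-[-m])$. Hence \eqref{eq:pair} gives
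\begin{equation}\label{eq:total}
\ev\big(\nu(F*_gK)\big)=\{u,\nu(E^-)\}.
\end{equation}
Thus $\ev(u')=\{u,\nu(E^-)\}-\ev(\Sigma(u))$. The second component of any $u'\in N$ is $\beta(\ev(u'))$, which completes the proof.
\end{proof}
\end{prop}

For a span $Z$, the complex $K_Z=R(p,q)_*\QQ_Z[\dim Z]$ is pure by (P1). We call $T_Z=T_{K_Z}$ the \emph{transfer operator} of $Z$.

\begin{thm}\label{thm:chain}
Let $X_n$ be a transverse chain built from $Z_0,Z_1,\ldots,Z_n$, and let $u_0=\nu(Rq_*\QQ_{Z_0}[\dim Z_0])$. Then
$$
P(X_n,t)=t^{\dim X_n}\ev\left(T_{Z_n}\cdots T_{Z_1}\,u_0\right).
$$
\begin{proof}
By Remark \ref{rmk:ehresmann}, it is enough to prove the formula for one transverse choice of $g_1,\ldots,g_n$. We choose them one at a time. Suppose that $X_{i-1}$ is transverse. Let $F_{i-1}$ be the derived direct image of $\QQ[\dim X_{i-1}]$ under the map $X_{i-1}\to\PP$ given by $q(z_{i-1})$. It is pure by (P1).

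Take $g_i$ general, so that this map is transverse to $g_i\,p:Z_i\to\PP$ and Proposition \ref{prop:transfer} applies to $F_{i-1}$ and $K_{Z_i}$. Then $X_i$ is transverse. Proper base change and the projection formula give $F_i=F_{i-1}*_{g_i}K_{Z_i}$, so $\nu(F_i)=T_{Z_i}\nu(F_{i-1})$. Finally, $t^{-\dim X_n}P(X_n,t)=\pi(F_n)=\ev(\nu(F_n))$.
\end{proof}
\end{thm}

In particular, let $Z\subseteq\PP\times\PP$ be regular of pure dimension $m+e$, and put $w_0=\nu(\one)$. Then
\begin{equation}\label{eq:series}
\sum_{n\geq0}t^{-m-ne}P(Y_n,t)\,z^n=\ev\left((1-zT_Z)^{-1}w_0\right).
\end{equation}
Spans that are not embedded allow us to treat other alphabets.

\begin{cor}\label{cor:alphabet}
Let $M$ be a connected smooth projective variety and let $L,L'$ be globally generated line bundles on $M$. Let $M_n\subseteq M^{n+1}$ be defined by $f_i(x_{i-1},x_i)=0$ for $1\leq i\leq n$, where $f_1,\ldots,f_n$ are general sections of $L\boxtimes L'$. Then $\sum_nP(M_n,t)z^n$ is a rational function.
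\begin{proof}
For $m$ large, choose $\varphi:M\to\PP$ and $\varphi':M\to\PP^\vee$ defined by spanning sets of $H^0(L)$ and $H^0(L')$. Let $Z$ be the set of pairs $(v,x)\in\PP\times M$ with $v$ in the hyperplane $\varphi'(x)$. It is a projective bundle over $M$, and it is a span with $p(v,x)=v$ and $q(v,x)=\varphi(x)$.

Take $Z_0=M$ with the map $\varphi$, and $Z_i=Z$. The chain is the subvariety of $M^{n+1}$ on which $g_i^{-1}\varphi(x_{i-1})$ lies in $\varphi'(x_i)$ for all $i$. This condition is given by a section of $L\boxtimes L'$ that depends linearly on the matrix $g_i^{-1}$, and the linear map from matrices to $H^0(L)\otimes H^0(L')$ is onto. So general $g_i$ give general $f_i$, and Theorem \ref{thm:chain} applies.
\end{proof}
\end{cor}

\section{The entropic Poincar\'e polynomial}\label{sec:entropy}

In this section, $Z\subseteq\PP\times\PP$ is regular and irreducible, of dimension $m+e$ with $e\geq1$, and both projections are onto. Every finite orbit then extends in both directions, so $Y_n$ is the image of $Y$ under the projection to $n+1$ consecutive coordinates. Put $c=m-e$ and $d=c+1$.

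\begin{lem}\label{lem:mix}
The map $(x_0,x_d):Y_d\to\PP\times\PP$ is onto.
\begin{proof}
Write the class of $Z$ as $\sum_{i=0}^ca_ih_1^ih_2^{c-i}$. For an irreducible $Z$ and $r+s=\dim Z$, the number $\int_Zh_1^rh_2^s$ is positive if and only if $r\leq\dim\pr_1(Z)$ and $s\leq\dim\pr_2(Z)$ \cite{CCLMZ}. Hence all the $a_i$ are positive.

Let $h_j$ now denote the hyperplane class of the coordinate $x_j$. By transversality, the class of $Y_d$ is $\prod_{j=1}^d\sum_ia_ih_{j-1}^ih_j^{c-i}$. Choosing $i=j-1$ in the $j$-th factor, we see that it contains the monomial $(h_1\cdots h_{d-1})^{c+1}$ with a positive coefficient. Since $c+1\leq m$, the product of this class with $h_0^mh_d^m$ is non-zero. So $Y_d$ meets every fibre of $(x_0,x_d)$.
\end{proof}
\end{lem}

\begin{thm}\label{thm:entropy}
For every $t>0$ the limit $\mathfrak p_Z(t)$ exists, and
$$
\mathfrak p_Z(t)=e\log t+\log\lambda(t),
$$
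where $1/\lambda(t)$ is the smallest positive pole of the rational function \eqref{eq:series}, specialized at $t$. The number $\lambda(t)$ is an eigenvalue of $T_Z(t)$. In particular, the growth rate $\lambda(1)$ of the total Betti number is an algebraic integer of degree at most $2m+1$.
\begin{proof}
The existence of the limit follows by the argument of \cite{BG}. By Lemma \ref{lem:mix}, the map $Y_{k+d+l}\to Y_k\times Y_l$ is onto. A surjective morphism of smooth projective varieties is injective on rational cohomology, so
$$
P(Y_{k+d+l},t)\geq P(Y_k,t)\,P(Y_l,t).
$$
Thus $n\mapsto\log P(Y_{n-d},t)$ is non-negative and superadditive for $n\geq d$, and the limit exists in $[0,\infty]$ by Fekete's lemma.

The series \eqref{eq:series} therefore has radius of convergence $t^e\exp(-\mathfrak p_Z(t))$. This radius is finite, and it is positive because the series is rational. The coefficients are positive, so the radius is a pole by Pringsheim's theorem. Every pole is a zero of $\det(1-zT_Z(t))$. Finally, $T_Z(1)$ is an integer matrix.
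\end{proof}
\end{thm}

\begin{rmk}\label{rmk:BG}
In \cite{BG}, growth is measured on the algebra generated by $n$ consecutive translates of a finite-dimensional subalgebra $A$ of the cohomology. Letting $A$ range over the graded subalgebras of the direct limit of the $H^*(Y_k)$, and taking the supremum, gives the same function $\mathfrak p_Z$. Indeed, if $A\subseteq H^*(Y_k)$, the generated algebra is contained in $H^*(Y_{n+k})$. If $A=H^*(Y_k)$, it contains the tensor power of $A$ of order $\lfloor n/(k+d)\rfloor$, by the injectivity used above.
\end{rmk}

\section{Hypersurface chains}\label{sec:hyp}

For the rest of the paper, $m\geq2$ and $Z\subseteq\PP\times\PP$ is a regular hypersurface of bidegree $(a,b)$, with $a,b\geq1$. It satisfies the hypotheses of Section \ref{sec:entropy} with $e=m-1$. We write $K=\QQ_Z[2m-1]$ and $T=T_Z$.

\subsection{The action on Lefschetz strings}

The Poincar\'e polynomial $\pi(F)$ of a pure perverse sheaf on $\PP$ is an integral combination of $[1],\ldots,[m+1]$. We will use two identities, valid for $1\leq i,j\leq m+1$:
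\begin{equation}\label{eq:strings}
\big\langle\kappa\,[i][j]\big\rangle=\big\langle[i+j-m-1]\big\rangle,\qquad[m][j]-[m+1][j-1]=[m+1-j].
\end{equation}
For the first one, write $\kappa[i][j]=t^{m+2-i-j}(1-t^{2i})(1-t^{2j})/(1-t^2)$, and note that the terms involving $t^{2i}$ or $t^{2j}$ have positive exponents. The second one follows from $[j]=(t^j-t^{-j})/(t-t^{-1})$.

\begin{lem}\label{lem:flip}
Let $F$ be pure perverse on $\PP$, with $\pi(F)=\sum_{j=1}^{m+1}a_j[j]$. Then
$$
T\nu(F)=\Big(\sum_ja_j[j-1]\Big)w_0+u',
$$
where $u'\in N$ and $\ev(u')-\sum_ja_j[m+1-j]$ is a constant.
\begin{proof}
The complement of $Z$ is affine. By (P3), for either projection $\pr$ and $k<0$ we have $\pH^k(E^\pm)\cong\pH^{k-1}(R\pr_*\QQ_{\PP\times\PP}[2m])$. So $\nu(E^\pm)$ has the same negative part as $[m]w_0$. Both are palindromic, whence
$$
\nu(E^\pm)=[m]w_0+v^\pm,\qquad v^\pm\in N.
$$
By the Lefschetz hyperplane theorem, $\pi(K)$ has the same negative part as $[m][m+1]$. Thus $\ev(v^\pm)=\pi(K)-[m][m+1]$ is a constant.

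Let $u=\nu(F)$. The polynomial $\kappa\,\pi(F)$ has no negative part. Hence $v^+$ does not contribute to $\Sigma(u)$, and \eqref{eq:strings} gives $\Sigma(u)=\langle\sum_ja_j[j-1]\rangle w_0$. This differs from $(\sum_ja_j[j-1])w_0$ by an element of $N$, so $Tu$ has the stated form.

For the same reason, $\{u,v^-\}$ is a constant. Also $\{u,w_0\}=\pi(F)$, by \eqref{eq:pair}. Therefore \eqref{eq:total} shows that $\ev(Tu)-[m]\pi(F)$ is a constant. Up to a constant, $\ev(u')$ is then $\sum_ja_j([m][j]-[m+1][j-1])$, and we conclude by \eqref{eq:strings}.
\end{proof}
\end{lem}

Thus, if we start from the constant sheaf, only the lengths $1$, $m$ and $m+1$ ever occur.

\begin{prop}\label{prop:renewal}
There are integers $c_0=0$ and $c_1,c_2,\ldots\geq0$, and pure perverse sheaves $W_0=\one,W_1,W_2,\ldots$ with numerical types $w_k$, such that
$$
Tw_0=[m]w_0+w_1
$$
and, for $k\geq1$,
$$
\pi(W_k)=c_k+c_{k-1}[m],\qquad Tw_k=c_{k-1}[m-1]\,w_0+w_{k+1}.
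$$
\begin{proof}
Suppose that $W_k$ and $c_k$ have been constructed. Put $r_0=[m]$, and $r_k=c_{k-1}[m-1]$ if $k\geq1$. By Lemma \ref{lem:flip}, we have $Tw_k=r_kw_0+u'$, with $u'\in N$ and $\ev(u')=c_{k+1}+c_k[m]$ for some integer $c_{k+1}$.

Let $r$ be the constant coefficient of $r_k$. For general $g$, the pure perverse sheaf $\pH^0(W_k*_gK)$ has numerical type $rw_0+u'$. Since $\ev(u')$ has no term $t^{-m}$, the cohomology of this sheaf in degree $-m$ has dimension $r$. By (P4), the sheaf is $\one^{\oplus r}\oplus W_{k+1}$, with $W_{k+1}$ pure perverse and $\nu(W_{k+1})=u'$.

As $m\geq2$, the coefficients of $t^0$ and $t^{-2}$ in $[m]$ agree. Hence
$$
c_{k+1}=\dim H^0(\PP,W_{k+1})-\dim H^{-2}(\PP,W_{k+1}),
$$
which is non-negative by the hard Lefschetz theorem.
\end{proof}
\end{prop}

\subsection{The generating series}

The integers $c_k$ will be determined by the Euler characteristics. By transversality and adjunction,
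$$
\chi(Y_n)=\int_{\PP\times\cdots\times\PP}\ \prod_{i=0}^n(1+h_i)^{m+1}\prod_{i=1}^n\frac{ah_{i-1}+bh_i}{1+ah_{i-1}+bh_i}.
$$
Consider the matrices $H$ and $\Theta$ with indices $0\leq i,j\leq m$, where $H_{ij}=\binom{m+1}{m-i-j}$ and $\Theta_{ij}$ is the coefficient of $x^iy^j$ in $(ax+by)/(1+ax+by)$. Integrating one factor at a time, we get $\chi(Y_n)=(H(\Theta H)^n)_{00}$. Hence
$$
\chi(w):=\sum_{n\geq0}\chi(Y_n)\,w^n=\left(H(1-w\Theta H)^{-1}\right)_{00}.
$$
We define the rational function
\begin{equation}\label{eq:C}
C(z)=(-1)^m\,\frac{(1-mw)\,\chi(w)-m-1}{1+mw+(m-1)\,w^2\chi(w)},\qquad w=(-1)^{m-1}z.
\end{equation}

\begin{thm}\label{thm:hyp}
We have $C(z)=\sum_{k\geq1}c_kz^k$, and
\begin{equation}\label{eq:main}
\sum_{n\geq0}t^{-m-n(m-1)}P(Y_n,t)\,z^n=\frac{[m+1]+(1+[m]z)\,C(z)}{1-[m]z-[m-1]z^2\,C(z)}.
\end{equation}
For $t>0$, the denominator has exactly one positive zero $z(t)$ in the disc of convergence of $C$. It is a real analytic function of $t$, and
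$$
\mathfrak p_Z(t)=(m-1)\log t-\log z(t).
$$
\begin{proof}
For the moment, let $C$ denote the series $\sum_kc_kz^k$. By Proposition \ref{prop:renewal},
\begin{align*}
(1-zT)\sum_{k\geq0}w_kz^k&=\left(1-[m]z-[m-1]z^2C\right)w_0,\\
\ev\Big(\sum_{k\geq0}w_kz^k\Big)&=[m+1]+(1+[m]z)\,C.
\end{align*}
Together with \eqref{eq:series}, this gives \eqref{eq:main}. At $t=-1$ we have $[j]=(-1)^{j-1}j$. With $w=(-1)^{m-1}z$ and $\widetilde C=(-1)^mC(z)$, the identity becomes
$$
\chi(w)=\frac{m+1+(1+mw)\,\widetilde C}{1-mw-(m-1)w^2\,\widetilde C}.
$$
Solving for $\widetilde C$, we obtain \eqref{eq:C}.

Let $\varrho\in(0,\infty]$ be the radius of convergence of $C$, and fix $t>0$. The series $\psi(z)=[m]z+[m-1]z^2C(z)$ has non-negative coefficients and a positive linear term. It tends to infinity as $z\to\varrho$, because a finite $\varrho$ is a pole of $C$. So there is a unique $z(t)\in(0,\varrho)$ with $\psi(z(t))=1$. It is real analytic in $t$ by the implicit function theorem. We have $|\psi(z)|<1$ for $|z|<z(t)$, and the numerator of \eqref{eq:main} is positive at $z(t)$. Hence $z(t)$ is the smallest positive pole, and Theorem \ref{thm:entropy} applies.
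\end{proof}
\end{thm}

\begin{ex}\label{ex:22}
Take $m=2$ and $(a,b)=(2,2)$. Then
$$
H=\begin{pmatrix}3&3&1\\3&1&0\\1&0&0\end{pmatrix},\qquad
\Theta=\begin{pmatrix}0&2&-4\\2&-8&24\\-4&24&-96\end{pmatrix},
$$
and we find
\begin{align*}
\chi(w)&=\frac{3-192w^2}{1+4w-40w^2+128w^3},\\
C(z)&=\frac{18z(1-4z)}{1-6z-29z^2-48z^3+64z^4}=18z+36z^2+738z^3+\cdots.
\end{align*}
By \eqref{eq:main}, the Betti numbers $b_0,b_1,\ldots$ of the first orbit varieties are
$$
\begin{array}{ll}
Y_1:&1,\,0,\,2,\,18,\,2,\,0,\,1,\\
Y_2:&1,\,0,\,3,\,36,\,40,\,36,\,3,\,0,\,1,\\
Y_3:&1,\,0,\,4,\,54,\,79,\,828,\,79,\,54,\,4,\,0,\,1.
\end{array}
$$
The odd cohomology of $Y_2$ and $Y_3$ below the middle degree shows the failure of the Lefschetz hyperplane theorem. The entropic Poincar\'e polynomial is $\log t+\log\lambda(t)$, where $\lambda(t)$ is the largest real root of
$$
\left(\lambda-t-t^{-1}\right)\left(\lambda^4-6\lambda^3-29\lambda^2-48\lambda+64\right)=18\lambda(\lambda-4).
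$$
Thus the total Betti number has growth rate $\lambda(1)\approx9.609$, whereas $|\chi(Y_n)|$ has the strictly smaller growth rate $\approx9.574$.
\end{ex}

\end{document}
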